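\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}

\newcommand{\IPL}{\mathrm{IPL}}
\newcommand{\KC}{\mathrm{KC}}
\newcommand{\FR}{\mathbf{FR}(\Pi)}
\newcommand{\imp}{\supset}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\RN}{\mathbf{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\s}{\sigma}
\newcommand{\cone}[1]{\langle #1\rangle}
\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\nm}[1]{\mathrm{nm}(#1)}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ps}{\mathsf{s}}
\newcommand{\pt}{\mathsf{t}}
\newcommand{\pj}{\mathsf{j}}
\newcommand{\EndEx}{\mbox{}\hfill$\Diamond$}

\title{Forward refutation and the undecidability of expressibility in
Intuitionistic Propositional Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A formula is expressible through a set of formulas, read as connectives, if it
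is equivalent to a composition of them. Kuznetsov's expressibility problem asks
for an algorithm recognizing this relation in Intuitionistic Propositional
Logic. We prove that there is none: we exhibit a single $\bot$-free connective
such that the set of two-variable formulas expressible through it is
$\Sigma^0_1$-complete. The compositions of this connective act as derivations of
a forward refutation calculus, which builds countermodels from the final worlds
downwards while simulating a register machine. Undecidability extends to every
intermediate logic contained in the logic of the weak excluded middle. The
number of variables is minimal, since in Intuitionistic Logic the expressibility
of one-variable formulas is decidable.
\end{abstract}

\section{Introduction}

Every propositional formula can be used as a connective, its variables being the
argument places. A formula $G$ is \emph{expressible} through a finite set
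$\Sigma$ of such connectives if it is equivalent to a composition of members of
$\Sigma$. For Classical Logic this relation is decidable, and
Post~\cite{Post:41} described all the resulting fragments. The study of
expressibility in Intuitionistic Propositional Logic ($\IPL$) was started in the
1960s by Kuznetsov~\cite{Kuz:65,Kuz:71}, and it centres on two algorithmic
questions. The \emph{completeness problem} is to decide whether all formulas are
expressible through $\Sigma$. The \emph{expressibility problem} is to decide
whether a given formula $G$ is. Ratsa proved that the first problem is decidable
for $\IPL$~\cite{Ratsa:71}, and that the second is undecidable for the modal
logic $\mathbf{S4}$~\cite{Ratsa:83}. For $\IPL$, to the best of our knowledge,
the second problem has remained open. Here we show that it is undecidable.

The modal result does not transfer, since modal connectives need not be
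persistent, and persistence is a serious obstacle to encoding computations. For
instance, by Ruitenburg's Theorem~\cite{Ruit:84} the sequence
$A(x),A(A(x)),\dots$ is eventually periodic in $\IPL$, whatever parameters occur
in $A$. Thus, one cannot count by iterating a connective. Moreover, the value of
a composition at a world of a Kripke model only depends on the worlds above it,
so nothing detected deep in a model can be reported to its top.

We take our approach from the forward refutation method of Fiorentini and
Ferrari~\cite{FioFer:18}. Their rules preserve \emph{unprovability}, and a
derivation builds a countermodel top-down: a \emph{join rule} adds a new world
below those already constructed. This is exactly the direction in which
information can flow. We turn rules of this kind into connectives, so that a
composition is a forward derivation and the countermodel under construction is
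the memory of a machine.

We illustrate the main point. On the Rieger--Nishimura ladder, let the number
$n$ be represented by the formula forced at the first $n$ worlds, and $\infty$
by the provable formulas. There is a binary connective $\pt$ such that
\[
\pt(x,y)\;=\;
\begin{cases}
x+3 & \mbox{if $x$ is finite and $y=x+1$}\\
\infty & \mbox{otherwise.}
\end{cases}
\]
The second argument is a guess, and a wrong guess destroys the countermodel.
Using several ladders at once, we can simulate a register machine in such a way
that a run is correct iff the formulas computed on all the ladders are
unprovable. This is not yet enough. These formulas grow with the run, whereas
the goal $G$ must be fixed in advance. One would like to erase a computed value
$x$ by passing to $x\imp y$ for a large number $y$. But the connectives
generating the numbers also generate $\infty$, and $x\imp\infty$ is provable for
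faulty runs as well. We need a second supply of formulas, which are arbitrarily
weak and yet are unprovable however the connectives are composed. The join rule
provides it. With $y$ drawn from this supply, $x$ is \emph{unprovable} iff some
$x\imp y$ is \emph{provable}.

In Sec.~\ref{sec:calc} we define the forward calculus $\FR$ for a counter
program $\Pi$ and show that it derives a goal sequent $\gamma_n$ iff $\Pi$
accepts $n$. In Sec.~\ref{sec:conn} we pack all its rules into one connective
$C_\Pi$. Since a composition may put any argument in any place, we must also
rule out the compositions which are not derivations; the countermodels of
Sec.~\ref{sec:undec} serve this purpose. There we obtain the main result
(Theorem~\ref{theo:main}): expressibility is undecidable for a fixed connective
and two-variable goals, and also for a fixed two-variable goal. The same
formulas work for every logic between $\IPL$ and the logic $\KC$ of the weak
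excluded middle. In Sec.~\ref{sec:min} we show that the problem for $\IPL$ is
decidable if the goal has one variable.

\section{Preliminaries}
\label{sec:prel}

Formulas are built from variables and $\bot$ by $\land$, $\lor$, $\imp$, where
$\imp$ has the lowest priority. We write $A\equiv B$ for
$(A\imp B)\land(B\imp A)$ and $\neg A$ for $A\imp\bot$. A formula is
\emph{positive} if $\bot$ does not occur in it. Given a logic $L$, we call $A$
and $B$ \emph{$L$-equivalent} if $A\equiv B\in L$. We often use the replacement
law $(A\equiv B)\imp(D(A)\equiv D(B))\in\IPL$.

A \emph{model} is a Kripke model on a poset, possibly infinite and not
necessarily rooted. We say that $\alpha$ \emph{sees} $\beta$ if
$\alpha\leq\beta$. An \emph{upset} is a set containing all the worlds seen by
its members. The logic $\KC=\IPL+\neg p\lor\neg\neg p$ holds in every model
having a greatest world; see~\cite{ChaZak:97} for background.

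The \emph{$\Sigma$-terms} form the least set of formulas which contains the
variables and contains $C(E_1,\dots,E_r)$ whenever $C(x_1,\dots,x_r)\in\Sigma$
and $E_1,\dots,E_r$ are $\Sigma$-terms. Terms of the latter form are
\emph{compound}. A formula $G$ is \emph{expressible in $L$ through $\Sigma$} iff
it is $L$-equivalent to a $\Sigma$-term. If the variables of $G$ are among
$p_1,\dots,p_k$ ($k\geq1$), we can assume the same of the term, by substituting
$p_1$ for its other variables.

By induction on $A$ one gets:

\begin{lemma}\label{lemma:restr}
Let $A$ be positive and let $U$ be an upset of a model $\K$ on which all the
variables of $A$ are forced. Then $A$ is forced on $U$, and a world outside $U$
forces $A$ in $\K$ iff it forces $A$ in the model obtained by deleting $U$. \qed
\end{lemma}

The \emph{ladder} is the poset on $\Nat$ where $n$ sees $m$ iff $m=n$ or
$m\leq n-2$. Two worlds are incomparable only if they are consecutive numbers.
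The upsets of the ladder are
\[
[n]=\{m\mid m<n\}\quad(0\leq n\leq\infty)
\qquad\mbox{and}\qquad
\cone{n}=[n-1]\cup\{n\}\quad(1\leq n<\infty).
\]
Note that $\cone{n}$ is the set of worlds seen by $n$ and that $[\infty]=\Nat$
is the only infinite upset. Let $\RN$ be the Heyting algebra of these upsets. In
$\RN$ we have $X\imp Y=\Nat$ iff $X\subseteq Y$; otherwise, with
$k=\min(X\setminus Y)$,
\begin{equation}\label{eq:imp}
X\imp Y\;=\;
\begin{cases}
[k] & \mbox{if $k+1\in X\setminus Y$}\\
\cone{k+1} & \mbox{otherwise.}
\end{cases}
\end{equation}
We use the Rieger--Nishimura Theorem~\cite{Rieger:49,Nish:60} in the following
form.

\begin{enumerate}[label=(RN),leftmargin=*]
\item\label{RN} A formula $A(v)$ in one variable belongs to $\IPL$ iff
$A([1])=\Nat$ in $\RN$.
\end{enumerate}

A \emph{polynomial} is a positive formula $f(u,v,x_1,\dots,x_r)$, where $u$ and
$v$ are two reserved variables. It defines an $r$-ary operation on $\RN$, also
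denoted by $f$, by setting $u=[0]$ and $v=[1]$. If $r=0$, the polynomial is
\emph{closed}.

\begin{lemma}\label{lemma:ident}
Let $f$ and $g$ be closed polynomials with the same value in $\RN$, and let
$B\imp V\in\IPL$. Then $f(B,V)\equiv g(B,V)\in\IPL$.
\end{lemma}

\begin{proof}
By~\ref{RN}, $f(\bot,v)\equiv g(\bot,v)\in\IPL$. In any model, interpret $u$ as
$B$ and $v$ as $V$, and let $U$ be the set of worlds forcing $B$. Both variables
are forced on $U$ and, once $U$ is deleted, $u$ behaves as $\bot$. By
Lemma~\ref{lemma:restr}, every world forces $f\equiv g$. \qed
\end{proof}

A \emph{program} $\Pi$ with $d\geq2$ counters consists of an initial vector
$c^0\in\Nat^d$ and a finite set of \emph{instructions}
$\iota\in\{\mathrm{skip},\mathrm{inc},\mathrm{dec},\mathrm{zero}\}^d$ such that
$\iota_1,\iota_2\in\{\mathrm{skip},\mathrm{inc}\}$. The instruction $\iota$ is
applicable to $c\in\Nat^d$ if $c_j>0$ whenever $\iota_j=\mathrm{dec}$, and
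$c_j=0$ whenever $\iota_j=\mathrm{zero}$. It adds $1$ to the components marked
$\mathrm{inc}$ and subtracts $1$ from those marked $\mathrm{dec}$. We say that
$\Pi$ \emph{accepts} $n$ if a vector $c$ with $c_1=n$ and $c_2=1$ is reachable
from $c^0$.

\begin{lemma}\label{lemma:prog}
From an index of a recursively enumerable set $W\subseteq\Nat$ one can compute a
program accepting exactly the members of $W$.
\end{lemma}

\begin{proof}
Take a register machine which, started with $n$ in its input register and $0$ in
the others, reaches its halting state iff $n\in W$~\cite{Minsky:67}. Prefix it
with a nondeterministic loop incrementing both the input register and a new
register, which will be counter~1. Insert dummy states so that every move
changes the state. Now give each state its own counter, using counter~2 for the
halting state, which has no outgoing moves. A move becomes the instruction that
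decrements the counter of its source, increments that of its target and performs
its operations on the registers. The initial vector has $1$ in the counter of
the first state and $0$ elsewhere. \qed
\end{proof}

\section{The calculus $\FR$}
\label{sec:calc}

Let us fix a program $\Pi$ with $d$ counters. A \emph{sequent} is a tuple
$\s=(\s_0,\dots,\s_{2d})$ of elements of $\RN$. By~\ref{RN}, one can think of it
as a tuple of one-variable formulas, the finite components being the unprovable
ones. The component $\s_0$ is the \emph{tag} of $\s$ and the others are its
\emph{data}. For $1\leq\kappa\leq4$, let $\Theta_\kappa=\cone{2\kappa+1}$; this
is the set of worlds which do not see $2\kappa$. A sequent has \emph{kind}
$\kappa$ if its tag is $\Theta_\kappa$. Sequents of kinds $1$, $2$, $3$, $4$ are
called \emph{numerals}, \emph{bounds}, \emph{states} and \emph{results}
respectively. The \emph{goal} for $n\in\Nat$ is the result
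\[
\gamma_n\;=\;(\,\Theta_4,\,[3n],\,[3],\,\Nat,\dots,\Nat\,).
\]
A \emph{rule} is given by kinds $\kappa_1,\dots,\kappa_r$ for its premises, a
kind $\kappa\geq\kappa_1,\dots,\kappa_r$ for its conclusion, and $r$-ary
polynomials $f_1,\dots,f_{2d}$. Its instances are
\[
\frac{\s^1\quad\cdots\quad\s^r}{\s}
\qquad
\begin{array}{l}
\s^k\mbox{ has kind }\kappa_k,\quad \s\mbox{ has kind }\kappa,\\[.5ex]
\s_i=f_i(\s^1_i,\dots,\s^r_i)\quad(1\leq i\leq 2d).
\end{array}
\]
Thus, different components never interact, and there are no side conditions on
the data. The aim of this section is to prove:

\begin{theorem}[Soundness and completeness of $\FR$]\label{theo:calc}
The sequent $\gamma_n$ is derivable in $\FR$ iff $\Pi$ accepts $n$.
\end{theorem}

The rules are listed in Fig.~\ref{fig:FR}; we discuss them one group at a time.

\begin{figure}[t]
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\mbox{Rule}&\mbox{Kinds}&\mbox{Polynomials }(1\leq i\leq 2d,\ 1\leq j\leq d)\\
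\hline\\[-2ex]
\mathrm{Num}_n\ (n=0,1) & \to1 & f_i=N_n\\
\mathrm{Succ} & 1,1\to1 & f_i=\ps(x_1,x_2)\\[1ex]
\mathrm{Bnd}_n\ (n=1,2,3) & \to2 & f_i=\nm{\cone{n}}\\
\mathrm{Join} & 2,2,2\to2 & f_i=\pj(x_1,x_2,x_3)\\[1ex]
\mathrm{Init} & \to3 & f_j=N_{3c^0_j},\quad f_{d+j}=N_0\\
\mathrm{Step}_\iota & 3,1,\dots,1\to3 & \mbox{see below}\\[1ex]
\mathrm{End} & 3,2\to4 & f_1=f_2=x_1,\quad f_i=x_1\imp x_2\ \ (i\geq3)
\end{array}
\]
For each instruction $\iota$, rule $\mathrm{Step}_\iota$ has $d+1$ premises.
Writing $x$ for $x_1$ and $y_j$ for $x_{j+1}$:
\[
\begin{array}{c|c@{\qquad}c@{\qquad}c@{\qquad}c}
\iota_j & \ \mathrm{skip} & \mathrm{inc} & \mathrm{zero} & \mathrm{dec}\\
\hline
f_j & x & \pt(x,y_j) & \pt(x,y_j) & \ps(y_j,x)\\
f_{d+j}\ & x & x & \pt(x,y_j) & \pt(x,y_j)
\end{array}
\]
\caption{The rules of $\FR$.}
\label{fig:FR}
\end{figure}

\paragraph{Rules for numerals.}
Let
\[
\ps(x,y)\;=\;y\lor(y\imp x)
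\hspace{4em}
\pt(x,y)\;=\;\ps(y,\ps(x,y)).
\]
When computing with these polynomials we write $n$ for $[n]$.

\begin{lemma}\label{lemma:st}
For all $m,n\in\Nat\cup\{\infty\}$:
\[
\ps(m,n)=
\begin{cases}
\infty & \mbox{if $n\leq m$}\\
n+1 & \mbox{if $n=m+1<\infty$}\\
n & \mbox{otherwise}
\end{cases}
\qquad
\pt(m,n)=
\begin{cases}
m+3 & \mbox{if $n=m+1<\infty$}\\
\infty & \mbox{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:imp}, in the three cases for $\ps$ the set $[n]\imp[m]$ is $\Nat$,
$\cone{n}$ and $[m]$ respectively; its union with $[n]$ is as stated. In the
same three cases, $\pt(m,n)$ is $\ps(n,\infty)=\infty$, $\ps(n,n+1)=m+3$ and
$\ps(n,n)=\infty$. \qed
\end{proof}

Let $N_0=u$, $N_1=v$ and $N_{n+2}=\ps(N_n,N_{n+1})$. Every $X\in\RN$ is the
value of a closed polynomial $\nm{X}$, its \emph{name}:
\[
\nm{[n]}=N_n\qquad
\nm{\cone{n+1}}=N_{n+1}\imp N_n\qquad
\nm{\Nat}=u\imp u\qquad(n\in\Nat).
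\]

\paragraph{Rules for bounds.}
The join rule of~\cite{FioFer:18} includes the following inference. If
$H=Y\imp Z$ proves neither $X$ nor $Y$, then $H$ does not prove $X\lor Y$.
Indeed, a new world placed below the two countermodels does not force $Y$, hence
it forces $H$. A connective cannot inspect the hypotheses of this inference, so
we add them as conjuncts:
\[
\pj(x,y,z)\;=\;
((H\imp x)\imp x)\,\land\,((H\imp y)\imp y)\,\land\,(H\imp x\lor y),
\qquad H=y\imp z.
\]
If a hypothesis fails, the corresponding conjunct reduces to $x$ or to $y$.
Thus, unprovability is preserved in all cases.

\begin{lemma}\label{lemma:join}
\mbox{}
\begin{enumerate}[label=(\roman*)]
\item If $X,Y\in\RN$ are finite, then $\pj(X,Y,Z)$ is finite for every
$Z\in\RN$.
\item $\pj(\cone{n-1},\cone{n},\cone{n+1})=\cone{n+2}$ for every $n\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H=Y\imp Z$ and suppose $\pj(X,Y,Z)=\Nat$. Since $X$ and $Y$ are finite,
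the first two conjuncts give $H\not\subseteq X$ and $H\not\subseteq Y$. The
third gives $H\subseteq X\cup Y$. Hence $H$ is finite, and it is not of the form
$\cone{n}$, because an upset containing $n$ includes $\cone{n}$. So $H=[k]$ for
some $k\in\Nat$. The world $k+1$ sees exactly itself and the worlds in $H$. It
is not in $Y$, since $H\not\subseteq Y$, and no world of $H$ is in
$Y\setminus Z$. Therefore $k+1$ belongs to $Y\imp Z=[k]$, a contradiction.

(ii) We apply~\eqref{eq:imp}. As $\cone{n}\setminus\cone{n+1}=\{n\}$, we have
$H=\cone{n+1}$. From $H\setminus\cone{n-1}=\{n-2,n+1\}$ and
$H\setminus\cone{n}=\{n-1,n+1\}$ we get $H\imp\cone{n-1}=\cone{n-1}$ and
$H\imp\cone{n}=\cone{n}$. So the first two conjuncts have value $\Nat$. Finally,
$H\setminus(\cone{n-1}\cup\cone{n})=\{n+1\}$, so the third has value
$\cone{n+2}$. \qed
\end{proof}

\paragraph{Rules for states.}
A countermodel can only be extended downwards, so we store a counter as the
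difference of two numbers that never decrease. A state $\s$ \emph{represents}
$c\in\Nat^d$ if there are $b_1,\dots,b_d\in\Nat$, with $b_1=b_2=0$, such that
\[
\s_j=[3(b_j+c_j)]
\qquad\mbox{and}\qquad
\s_{d+j}=[3b_j]
\qquad(1\leq j\leq d).
\]
Rule $\mathrm{Step}_\iota$ has one numeral premise for each counter $j$. The
components $j$ and $d+j$ cannot be compared with each other, but both can be
compared with this numeral.

\begin{example}
Let $(\s_j,\s_{d+j})=(6,3)$, so that counter $j$ has value $1$. A decrement with
the numeral $4$ yields $(\ps(4,6),\pt(3,4))=(6,6)$. A second decrement needs the
numeral $7$ to keep the second component finite, and then it yields
$(\infty,9)$. A zero test on $(6,3)$ yields $(9,\infty)$ with the numeral $7$,
$(\infty,6)$ with the numeral $4$, and $(\infty,\infty)$ with any other numeral.
\EndEx
\end{example}

\paragraph{Rule for results.}
Rule $\mathrm{End}$ keeps components $1$ and $2$ of a state. It turns each of
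the other data into $\Nat$, provided that it is included in the corresponding
component of a bound.

\subsection{Soundness and completeness of $\FR$}

\begin{lemma}\label{lemma:inv}
\mbox{}
\begin{enumerate}[label=(\roman*)]
\item A numeral is derivable iff, for some $n\leq\infty$, all its data equal
$[n]$.
\item The data of a derivable bound are finite. For every $n\geq1$, the bound
whose data all equal $\cone{n}$ is derivable.
\item The data of a derivable state have the form $[n]$ with $n\leq\infty$. If
they are all finite, the state represents a reachable vector.
\item Every reachable vector is represented by a derivable state.
\end{enumerate}
\end{lemma}

\begin{proof}
Point~(i) and the first claim of~(iii) follow from Lemma~\ref{lemma:st}, and
Point~(ii) from Lemma~\ref{lemma:join}. For the remaining claims, note that the
conclusion of $\mathrm{Init}$ represents $c^0$, and consider an application of
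$\mathrm{Step}_\iota$ to a derivable state $\s$ and derivable numerals. Since
$\pt(\infty,n)=\ps(n,\infty)=\infty$, an infinite component of $\s$ remains
infinite. So let $\s$ represent $c$. Let
$(a,a')=(3(b_j+c_j),3b_j)$ and let $n$ be the value of the $j$-th numeral. The
components $j$ and $d+j$ of the conclusion are as follows.
\begin{itemize}
\item $\iota_j=\mathrm{skip}$. They are $(a,a')$.
\item $\iota_j=\mathrm{inc}$. They are both finite iff $n=a+1$, and then they
are $(a+3,a')$.
\item $\iota_j=\mathrm{zero}$. They are both finite iff $n=a+1=a'+1$, which
requires $c_j=0$, and then they are $(a+3,a'+3)$.
\item $\iota_j=\mathrm{dec}$. The second is finite iff $n=a'+1$, and then it is
$a'+3$. For this $n$, the first is $\ps(a'+1,a)$. This is $\infty$ if $c_j=0$,
and it is $a$ if $c_j>0$, since then $a\geq a'+3$.
\end{itemize}
Thus, if the data of the conclusion are finite, then $\iota$ is applicable to
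$c$ and the conclusion represents the resulting vector. Here $b_1=b_2=0$ is
preserved, since counters 1 and 2 are never decremented or tested. Conversely,
if $\iota$ is applicable to $c$, by~(i) we can choose the numerals so that the
data of the conclusion are finite. Now (iii) follows by induction on
derivations, and (iv) by induction on runs. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{theo:calc}]
Let $\Pi$ accept $n$. By Lemma~\ref{lemma:inv}(iv) there is a derivable state
$\s$ with finite data such that $\s_1=[3n]$ and $\s_2=[3]$. For $m$ large
enough, $\cone{m}$ includes all the data of $\s$. By Lemma~\ref{lemma:inv}(ii)
and rule $\mathrm{End}$ we get $\gamma_n$.

Conversely, $\gamma_n$ can only be obtained by rule $\mathrm{End}$, from a
derivable state $\s$ and a derivable bound $\s'$. Then $\s_1=[3n]$, $\s_2=[3]$
and $\s_i\subseteq\s'_i$ for $i\geq3$. By Lemma~\ref{lemma:inv}(ii), the data of
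$\s$ are finite. By Lemma~\ref{lemma:inv}(iii), $\s$ represents a reachable
vector $c$. Since $b_1=b_2=0$, we have $c_1=n$ and $c_2=1$. \qed
\end{proof}

\subsection{Checking kinds}

The restriction on the kinds of the premises can also be enforced by a
polynomial. For a rule with kinds $\kappa_1,\dots,\kappa_r\to\kappa$ we set
\[
f_0\;=\;\Big(\bigwedge_{1\leq k\leq r}(x_k\equiv\nm{\Theta_{\kappa_k}})\Big)
\imp\nm{\Theta_\kappa},
\]
and $f_0=\nm{\Theta_\kappa}$ if $r=0$.

\begin{lemma}\label{lemma:tag}
Let $X_1,\dots,X_r\in\{\emptyset,\Nat,\Theta_1,\dots,\Theta_4\}$. If
$X_k=\Theta_{\kappa_k}$ for every $k$, then $f_0(X_1,\dots,X_r)=\Theta_\kappa$.
Otherwise, $f_0(X_1,\dots,X_r)=\Nat$.
\end{lemma}

\begin{proof}
The first claim is immediate. Let $X_k\neq\Theta_{\kappa_k}$. These two sets
differ at an even world $e\leq2\kappa_k$: take $e=0$ if $X_k=\emptyset$,
$e=2\kappa_k$ if $X_k=\Nat$, and $e=2\min(\lambda,\kappa_k)$ if
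$X_k=\Theta_\lambda$. Every world outside $\Theta_\kappa$ sees $2\kappa$, and
$2\kappa$ sees $e$ because $\kappa_k\leq\kappa$. Hence the value of the
antecedent of $f_0$ is included in $\Theta_\kappa$. \qed
\end{proof}

\section{The connective $C_\Pi$}
\label{sec:conn}

We now encode a sequent by one formula in the variables $p$ and $q$. For
$i,j\in\Nat$, let
\[
\begin{array}{lcl}
B &=& (p\imp q)\,\lor\,((p\equiv q)\imp p)\,\lor\,
      ((p\imp q)\imp q\lor(q\imp p))\\[.7ex]
D_j &=& (p\imp q)\imp N_j(p,\,p\lor q)\\[.7ex]
V_i &=& B\lor D_{2i+3}\\[.7ex]
Z_i &=& D_{2i+4}\land(D_{2i+2}\imp B).
\end{array}
\]
The formula $Z_i$ describes the region where component $i$ is stored. In this
region, $B$ and $V_i$ play the roles of $u$ and $v$. For a polynomial $f$, we
set
\[
f^{(i)}(A_1,\dots,A_r)\;=\;f(B,\,V_i,\,B\lor A_1,\dots,B\lor A_r).
\]
The following formulas belong to $\IPL$:
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
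\item\label{E1} $B\imp f^{(i)}(A_1,\dots,A_r)$;
\item\label{E2} $Z_i\land Z_j\imp B$, for $i\neq j$;
\item\label{E3}
$Z_i\imp\big(A_i\equiv\bigwedge_{0\leq j\leq 2d}(Z_j\imp A_j)\big)$, for
$i\leq 2d$, provided that $B\imp A_j\in\IPL$ for all $j$.
\end{enumerate}
Indeed, \ref{E1} holds because $f$ is positive and $B$ implies all the formulas
substituted in it. For~\ref{E2}, note that $D_k$ implies $D_{k+1}$ for every
$k$; so, if $i<j$, then $Z_i$ implies $D_{2j+2}$. For~\ref{E3}, by~\ref{E2} the
formula $Z_i$ implies every conjunct with $j\neq i$.

The \emph{code} of a sequent $\s$ is the formula
\[
\enc{\s}\;=\;\bigwedge_{0\leq i\leq 2d}\big(Z_i\imp\nm{\s_i}^{(i)}\big).
\]
Dropping provable conjuncts, $\enc{\gamma_n}$ is $\IPL$-equivalent to
\[
G_n\;=\;\big(Z_0\imp\nm{\Theta_4}^{(0)}\big)\,\land\,
        \big(Z_1\imp N_{3n}^{(1)}\big)\,\land\,
        \big(Z_2\imp N_3^{(2)}\big).
\]
This is a positive formula in $p$ and $q$, and it does not depend on $\Pi$.

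Let $\Rcal_1,\dots,\Rcal_h$ be the rules of $\FR$. Let $\bar x$ be the list
$x_1,x_2,\dots$ whose length is the maximum number of premises of a rule, and
let $\bar e=e_1,\dots,e_h$ be new variables. If $\Rcal_l$ has $r$ premises and
polynomials $f_0,\dots,f_{2d}$, let
\[
F_l\;=\;\bigwedge_{0\leq i\leq 2d}\big(Z_i\imp f_i^{(i)}(x_1,\dots,x_r)\big)
\hspace{3em}
S_l\;=\;(e_l\imp p)\land\bigwedge_{k\neq l}(e_k\imp q).
\]
The connective associated with $\Pi$ is the positive formula
\[
C_\Pi(p,q,\bar e,\bar x)\;=\;\bigwedge_{1\leq l\leq h}(S_l\imp F_l).
\]
The arguments $\bar e$ select a rule. Let $\bar e^{\,l}$ be the list having $p$
in position $l$ and $q$ in the other $h-1$ positions. The following formulas
belong to $\IPL$ as well:
\begin{enumerate}[label=(E\arabic*),leftmargin=*,start=4]
\item\label{E4} $B\imp F_l$ and $B\imp C_\Pi$;
\item\label{E5} $C_\Pi(p,q,\bar e^{\,l},\bar x)\equiv F_l$.
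\end{enumerate}
Here \ref{E4} follows from~\ref{E1}. As for~\ref{E5}, the substitution makes
$S_l$ provable. For $k\neq l$, it puts in $S_k$ the conjunct $p\imp q$, which
implies $B$ and hence $F_k$.

\begin{lemma}\label{lemma:expr}
If $\s$ is derivable in $\FR$, then $\enc{\s}$ is expressible in $\IPL$ through
$C_\Pi$.
\end{lemma}

\begin{proof}
We argue by induction on the derivation. Let $\s$ be obtained by $\Rcal_l$ from
$\s^1,\dots,\s^r$, and let $E_1,\dots,E_r$ be $C_\Pi$-terms equivalent to their
codes. By~\ref{E5}, the term
$C_\Pi(p,q,\bar e^{\,l},E_1,\dots,E_r,p,\dots,p)$ is equivalent to
\[
\bigwedge_{0\leq i\leq 2d}
\big(Z_i\imp f_i^{(i)}(\enc{\s^1},\dots,\enc{\s^r})\big).
\]
Fix $i$ and assume $Z_i$. By~\ref{E1} and~\ref{E3}, $B\lor\enc{\s^k}$ is
equivalent to $\nm{\s^k_i}^{(i)}$. By replacement,
$f_i^{(i)}(\enc{\s^1},\dots,\enc{\s^r})$ is equivalent to $g(B,V_i)$, where $g$
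is the closed polynomial $f_i(u,v,\nm{\s^1_i},\dots,\nm{\s^r_i})$. The value of
$g$ is $\s_i$; for $i=0$ this is Lemma~\ref{lemma:tag}. By
Lemma~\ref{lemma:ident}, $g(B,V_i)$ is equivalent to $\nm{\s_i}^{(i)}$. Hence
the displayed formula is equivalent to $\enc{\s}$. \qed
\end{proof}

\section{Countermodels and undecidability}
\label{sec:undec}

To prove the converse of Lemma~\ref{lemma:expr}, we read a sequent off an
arbitrary term, using one model for each component. Let $0\leq i\leq 2d$ and
$m=2i+3$. The model $\K_i$ has the worlds
\[
U_i\;=\;\{\tau,\,\zeta,\,\alpha_0,\dots,\alpha_m\}
\qquad\mbox{and}\qquad
\omega_0,\,\omega_1,\,\omega_2,\dots
\]
Each world sees itself and $\tau$; the remaining pairs of the order are as
follows.
\begin{itemize}
\item $\alpha_n$ sees $\alpha_k$, and $\omega_n$ sees $\omega_k$, whenever
$k\leq n-2$.
\item Every $\omega_n$ sees $\zeta$ and $\alpha_0,\dots,\alpha_{m-1}$.
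\item Every $\omega_n$ with $n\geq1$ also sees $\alpha_m$.
\end{itemize}
The variable $p$ is forced exactly at $\tau$ and $\zeta$, and $q$ exactly at
$\tau$ and $\alpha_0$. Note that $U_i$ is an upset and that the worlds
$\omega_n$ form a copy of the ladder. For a formula $A$ in $p$ and $q$, let
\[
\val_i(A)=\{n\mid \K_i,\omega_n\Vdash A\}\in\RN
\qquad
\val(A)=(\val_0(A),\dots,\val_{2d}(A)).
\]

\begin{lemma}\label{lemma:model}
\mbox{}
\begin{enumerate}[label=(\roman*)]
\item In $\K_i$, the formula $B$ is forced exactly on $U_i$, $V_i$ exactly on
$U_i\cup\{\omega_0\}$, and $Z_i$ everywhere.
\item $\val_i(f^{(i)}(A_1,\dots,A_r))=f(\val_i(A_1),\dots,\val_i(A_r))$, for
every polynomial $f$.
\item $\val(\enc{\s})=\s$, for every sequent $\s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The formula $p\imp q$ is forced exactly at $\tau,\alpha_0,\dots,\alpha_m$,
and $\zeta$ forces the second disjunct of $B$. So $B$ is forced on $U_i$. Every
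$\omega_n$ sees $\zeta$, $\alpha_1$ and $\alpha_2$, which refute the first,
second and third disjunct of $B$ respectively.

The worlds $\alpha_n$ form a copy of the upset $[m+1]$ of the ladder. On it, $p$
is false and $p\lor q$ holds only at $\alpha_0$. By Lemma~\ref{lemma:restr} with
$U=\{\tau\}$, the formula $N_j(p,p\lor q)$ is forced at $\tau$, and it is forced
at $\alpha_n$ iff $n<j$. Therefore, $D_{m+1}$ is forced everywhere, $\omega_n$
forces $D_m$ iff $n=0$, and no $\omega_n$ forces $D_{m-1}$. This gives the
claims about $V_i$ and $Z_i$.

Point~(ii) follows from~(i) and Lemma~\ref{lemma:restr} with $U=U_i$. As
for~(iii), since $Z_i$ is forced everywhere, by~\ref{E3} the formulas $\enc{\s}$
and $\nm{\s_i}^{(i)}$ are forced at the same worlds of $\K_i$; now apply~(ii).
\qed
\end{proof}

The next lemma shows that a term which is not a derivation is exposed by its
tag. We postpone its proof until after the main theorems.

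\begin{lemma}\label{lemma:terms}
Let $E$ be a compound $C_\Pi$-term in the variables $p$ and $q$. Then:
\begin{enumerate}[label=(\roman*)]
\item for every $i$, $E$ is forced on $U_i$ in $\K_i$;
\item either $\val_0(E)=\Nat$ or $\val(E)$ is derivable in $\FR$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{theo:red}
Let $L$ be a logic such that $\IPL\subseteq L\subseteq\KC$. Then $G_n$ is
expressible in $L$ through $C_\Pi$ iff $\Pi$ accepts $n$.
\end{theorem}

\begin{proof}
If $\Pi$ accepts $n$, by Theorem~\ref{theo:calc} and Lemma~\ref{lemma:expr} the
formula $G_n$ is expressible in $\IPL$, hence in $L$.

Conversely, let $G_n$ be $L$-equivalent to a $C_\Pi$-term $E$ in $p$ and $q$.
Each $\K_i$ has a greatest world, so it is a model of $L$. By
Lemma~\ref{lemma:model}(iii), $\val(E)=\val(G_n)=\gamma_n$. Since
$\val_0(p)=\val_0(q)=\emptyset\neq\Theta_4$, the term $E$ is compound. Since
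$\Theta_4\neq\Nat$, by Lemma~\ref{lemma:terms} the sequent $\gamma_n$ is
derivable. By Theorem~\ref{theo:calc}, $\Pi$ accepts $n$. \qed
\end{proof}

\begin{theorem}[Undecidability of expressibility]\label{theo:main}
There are a positive formula $C$ and a positive formula $G(p,q)$ such that, for
every logic $L$ with $\IPL\subseteq L\subseteq\KC$, the following problems are
$\Sigma^0_1$-hard:
\begin{enumerate}[label=(\roman*)]
\item given a positive formula $G'(p,q)$, is $G'$ expressible in $L$ through
$C$?
\item given a positive formula $C'$, is $G$ expressible in $L$ through $C'$?
\item given a finite set $\Sigma$, are the same formulas expressible in $L$
through $\Sigma$ and through $C$?
\end{enumerate}
For $L=\IPL$, these problems are $\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
The formulas $G_n$ and $C_\Pi$ are computable from $n$ and $\Pi$. By
Lemma~\ref{lemma:prog}, there is a program $\Pi$ accepting a
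$\Sigma^0_1$-complete set; let $C=C_\Pi$. Then (i) follows from
Theorem~\ref{theo:red}, and so does (iii), taking $\Sigma=\{C,G_n\}$. For (ii),
let $G=G_0$. By Lemma~\ref{lemma:prog}, it is $\Sigma^0_1$-hard to tell whether
a given program accepts $0$, and Theorem~\ref{theo:red} applies again. Finally,
since $\IPL$ is decidable, expressibility in $\IPL$ is semidecided by
enumerating terms, and (iii) is a finite conjunction of expressibility
statements. \qed
\end{proof}

It remains to prove Lemma~\ref{lemma:terms}. We first show that $B$ detects
wrong arguments in the first two places of $C_\Pi$.

\begin{lemma}\label{lemma:guard}
Let each of $P$ and $Q$ be $p$, or $q$, or a formula forced on $U_i$ in $\K_i$.
If $(P,Q)\neq(p,q)$, then $B(P,Q)$ is forced everywhere in $\K_i$.
\end{lemma}

\begin{proof}
If $P\imp Q$ is forced everywhere, so is the first disjunct of $B(P,Q)$; if
$Q\imp P$ is forced everywhere, so is the third. As $p$ and $q$ are only forced
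inside $U_i$, this settles the cases where $P=Q$ or exactly one of $P$, $Q$ is a
variable.

Let $(P,Q)=(q,p)$. The third disjunct is $(q\imp p)\imp p\lor(p\imp q)$. The
worlds forcing $q\imp p$ are $\tau$, $\zeta$ and $\alpha_1$. The first two force
$p$ and the last forces $p\imp q$, so this disjunct is forced everywhere.

Finally, let both $P$ and $Q$ be forced on $U_i$, and suppose that some world
refutes $B(P,Q)$. The three disjuncts yield worlds $\beta_1,\beta_2,\beta_3$
such that:
\begin{itemize}
\item $\beta_1$ forces $P$ but not $Q$;
\item $\beta_2$ forces $P\equiv Q$, and forces neither $P$ nor $Q$;
\item $\beta_3$ forces $Q$ but not $P$.
\end{itemize}
By persistence, these worlds are pairwise incomparable, and none of them is in
$U_i$. But the ladder has no three pairwise incomparable worlds. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lemma:terms}]
We argue by induction on the term
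\[
E\;=\;C_\Pi(P,\,Q,\,T_1,\dots,T_h,\,E_1,E_2,\dots).
\]
Each argument is $p$, or $q$, or a compound term satisfying (i) and~(ii).
By~\ref{E4}, $E$ is forced wherever $B(P,Q)$ is. If $(P,Q)\neq(p,q)$, by
Lemma~\ref{lemma:guard} the term $E$ is forced everywhere in every $\K_i$, and
both claims hold. So let $(P,Q)=(p,q)$. Then (i) follows from
Lemma~\ref{lemma:model}(i). To prove~(ii), we distinguish two cases.

\begin{itemize}
\item The list $T_1,\dots,T_h$ is not of the form $\bar e^{\,l}$.
\end{itemize}

\noindent
We work in $\K_0$. If $T_k$ is not $p$, then $\alpha_0$ forces $T_k$ but not
$p$, so no $\omega_n$ forces $T_k\imp p$. If $T_k$ is not $q$, then $\zeta$
forces $T_k$ but not $q$, so no $\omega_n$ forces $T_k\imp q$. Hence, for every
$l$, the instance of $S_l$ in $E$ is only forced inside $U_0$. There $B$ is
forced and, by~\ref{E4}, so is the instance of $F_l$. We conclude that
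$\val_0(E)=\Nat$.

\begin{itemize}
\item The list $T_1,\dots,T_h$ is $\bar e^{\,l}$.
\end{itemize}

\noindent
Let $\Rcal_l$ have kinds $\kappa_1,\dots,\kappa_r\to\kappa$ and polynomials
$f_0,\dots,f_{2d}$. By~\ref{E5}, \ref{E3} and Lemma~\ref{lemma:model},
\[
\val_i(E)\;=\;f_i(\val_i(E_1),\dots,\val_i(E_r))\qquad(0\leq i\leq 2d).
\]
If $E_k$ is a variable, then $\val_0(E_k)=\emptyset$. Otherwise, by the
induction hypothesis, $\val_0(E_k)$ is $\Nat$ or one of
$\Theta_1,\dots,\Theta_4$. So Lemma~\ref{lemma:tag} applies. Either
$\val_0(E)=\Nat$, and we are done, or $\val_0(E)=\Theta_\kappa$ and
$\val_0(E_k)=\Theta_{\kappa_k}$ for every $k\leq r$. In the latter case each
such $E_k$ is compound and, by the induction hypothesis, $\val(E_k)$ is a
derivable sequent of kind $\kappa_k$. By the displayed equations, $\val(E)$ is
obtained from these sequents by $\Rcal_l$. \qed
\end{proof}

\section{Minimality}
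\label{sec:min}

The goals in Theorem~\ref{theo:main} have two variables. With one variable only
a single ladder is available, and the set of all expressible formulas can be
described by sets of numbers.

\begin{theorem}\label{theo:one}
There is an algorithm which, given a finite set $\Sigma$ of arbitrary formulas
and a formula $G(v)$ in one variable, decides whether $G$ is expressible in
$\IPL$ through $\Sigma$.
\end{theorem}

\begin{proof}
It suffices to consider terms in the variable $v$. By~\ref{RN}, $G$ is
expressible iff:
\begin{enumerate}[label=($\dagger$),leftmargin=*]
\item every $\mathcal{S}\subseteq\RN$ which contains $[1]$ and is closed under
the operations defined by the members of $\Sigma$ contains $G([1])$.
\end{enumerate}
We write ($\dagger$) in the monadic second-order language of $(\Nat,<)$. The
order of the ladder is definable in this language. Hence, by induction on a
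formula $A$, we can effectively define the relation $Y=A(X_1,\dots,X_r)$ between
upsets. The relations $X=[n]$ and $X=\cone{n}$ between a set $X$ and a number
$n$ are definable as well. Three sets $M_1,M_2,M_3\subseteq\Nat$ determine the
family
\[
\{[n]\mid n\in M_1\}\;\cup\;\{\cone{n}\mid n\in M_2,\ n\geq1\}\;\cup\;
\{\Nat\mid M_3\neq\emptyset\}.
\]
Membership in this family is definable, and every subset of $\RN$ has this form.
So the quantifier over $\mathcal{S}$ can be replaced by three set quantifiers.
The resulting sentence can be decided, since by B\"uchi's
Theorem~\cite{Buchi:62} the monadic second-order theory of $(\Nat,<)$ is
decidable. \qed
\end{proof}

In particular, taking $G=v\imp v$, one can decide whether the fragment generated
by $\Sigma$ contains a theorem of $\IPL$.

Disjunction cannot be removed from the connective in Theorem~\ref{theo:main}
either. Up to $\IPL$-equivalence, there are finitely many $\lor$-free formulas
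in a finite set of variables~\cite{Diego:66,McKay:68}. So, if $\Sigma$ is
$\lor$-free, one can generate the terms in the variables of the goal, discarding
those equivalent to earlier ones, until the database saturates.

\section{Related and future work}
\label{sec:rel}

We have shown that expressibility in $\IPL$ is $\Sigma^0_1$-complete for goals
in two variables and decidable for goals in one variable. The closest results
are those of Ratsa: the decidability of the completeness problem for
$\IPL$~\cite{Ratsa:71} and the undecidability of expressibility in
$\mathbf{S4}$~\cite{Ratsa:83}; see also the monograph~\cite{Ratsa:91}. Combining
the former with Theorem~\ref{theo:main}(iii), one can recognize the finite sets
of connectives which generate the whole language, but not those which generate
the fragment given by $C$.

The reading of a forward derivation as the top-down construction of a
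countermodel, and the join rule behind Lemma~\ref{lemma:join}, come
from~\cite{FioFer:18}. As noted there, that rule is close to a refutation rule
of Skura~\cite{Skura:89}; the instance we use is the contrapositive of Mints'
admissible rule~\cite{Mints:76}. In~\cite{FioFer:18} sequents consist of
subformulas of the goal, so saturation terminates. Here the rules create new
formulas, and by Theorem~\ref{theo:main} no computable function of the goal
bounds the size of the terms needed.

Several other ingredients are well known. Ladder-shaped frames are a standard
tool for constructing undecidable extensions of $\IPL$, going back to
Shehtman~\cite{Sheh:78}, and they are combined with register machines
in~\cite{ChaZak:97}. Those results, like the recent undecidability of Medvedev's
logic~\cite{AlmKnu:26}, concern provability in a stronger logic, whereas our
theorem applies to $\IPL$ itself. Simulating many variables by two, by attaching
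a fixed structure on top of a model, is also a known
technique~\cite{Rybakov:08}; the formulas $Z_i$ are a variant of it. What is
specific to the present problem is the use of the join rule to certify that a
computed formula is unprovable, and the control of arbitrary compositions in
Lemma~\ref{lemma:terms}.

Some questions remain. We have not tried to minimize the arity of $C_\Pi$, and
we do not know whether expressibility through binary connectives is decidable.
We also do not know whether the fixed goal in Theorem~\ref{theo:main}(ii) can be
$p\imp q$ or $p\lor q$. Finally, it would be interesting to know whether
expressibility is undecidable in every intermediate logic which is not locally
tabular.

\end{document}
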